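# The curling number conjecture: a two-sided counterexample and two termination theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curling number conjecture says that repeatedly appending the curling number to a finite sequence eventually produces a 1. We show that its two-sided analogue is false: there is a bi-infinite sequence of 2s and 3s in which every term is the curling number of the terms before it. The construction gives a linear lower bound for the maximal tail length. In the other direction, we prove that every finite initial sequence produces, within an explicit time, either a 1 or two consecutive terms greater than 2. We also prove that no counterexample has a recurrent tail. The conjecture itself is not settled here.

## 1. Introduction

The *curling number* $\operatorname{cn}(w)$ of a finite word $w$ is the largest $k$ such that $w$ ends with $Y^k$ for some nonempty $Y$. The empty word has curling number 1. The *orbit* of a finite integer sequence $x_0\cdots x_{n-1}$, called the *seed*, is defined by
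$$x_i=\operatorname{cn}(x_0\cdots x_{i-1})\qquad(i\ge n).$$

The orbit of the seed 1 is Gijswijt's sequence. Van de Bult, Gijswijt, Linderman, Sloane and Wilks [1] proved that it is unbounded, and van de Pol [3] determined its growth rate. The main open problem about general orbits also comes from [1].

**Curling number conjecture.** For every seed, some appended term equals 1.

### Previous results

The conjecture is open even for seeds of 2s and 3s. Let $\Omega(n)$ be the largest number of terms appended before the first 1, over all such seeds of length $n$. We put $\Omega(n)=\infty$ if one of these seeds is a counterexample.

The best results I know are the computations of Chaffin, Linderman, Sloane and Wilks [2]. They determined $\Omega(n)$ for $n\le48$, finding $\Omega(48)=131$, and showed that $\Omega(77)\ge173$ and $\Omega(227)\ge369$. They left the growth of $\Omega$ open, with a tentative heuristic of about $1.34n$. They also suggested that the conjecture might follow from unavoidable regularities in long words.

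I know of no earlier proof that $\Omega$ is unbounded. Van de Pol notes that the methods of [3] do not apply to the conjecture, and the recent paper [4] concerns repetition avoidance in curling-number transforms.

### New results

The curling number of a left-infinite word is the supremum of the curling numbers of its finite suffixes.

**Theorem 1.** There is an explicit sequence $(z_i)_{i\in\mathbb Z}$ of 2s and 3s such that
$$z_i=\operatorname{cn}(\cdots z_{i-2}z_{i-1})\qquad\text{for all }i\in\mathbb Z.$$
It does not contain 33, and each of its factors occurs with bounded gaps.

Thus the curling rule can be obeyed forever without producing a 1. Any proof of the conjecture must use the fact that an orbit has a beginning.

**Theorem 2.** With $\lambda=15+6\sqrt6$,
$$\liminf_{n\to\infty}\frac{\Omega(n)}n\ge\frac{1-\lambda^{-1}}{\sqrt6}>0.39,\qquad \limsup_{n\to\infty}\frac{\Omega(n)}n\ge\frac{\lambda-1}{\sqrt6}>11.7.$$
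Moreover, $\Omega(292)\ge3380$.

The next two theorems hold for arbitrary integer seeds. They show that a counterexample can have neither of the last two properties in Theorem 1.

**Theorem 3.** For every seed of length $n$, the first
$$2n+2^{(6n+2)^{3n+2}}$$
appended terms include a 1 or two consecutive terms greater than 2. Every counterexample to the conjecture contains 33 infinitely often.

An infinite word is *recurrent* if each of its factors occurs infinitely often.

**Theorem 4.** Let $x$ be a counterexample to the conjecture. For every $i$, some factor $x_i\cdots x_{i+L-1}$ occurs nowhere else in $x$. Hence the conjecture holds for every orbit that has a recurrent tail.

In particular, no counterexample is eventually a morphic image of a Sturmian word or of a fixed point of a primitive substitution.

None of the proofs relies on a computer.

## 2. Preliminaries

Write $x[a,b)=x_a\cdots x_{b-1}$. We say that this factor *starts at* $a$ and *ends at* $b$. A word is *primitive* if it is not a proper power. We use three elementary facts.

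* Extending a word to the left cannot decrease its curling number.
* Appending a letter increases the curling number by at most 1. Indeed, $Y^k$ with its last letter removed ends with a $(k-1)$st power.
* In an orbit with a seed of length $n$, if a cube ends at $i\ge n$, then $x_i\ge3$.

We also use three published results.

**Fine and Wilf [5].** A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

**Mignosi, Restivo and Salemi [6].** If every sufficiently long prefix of an infinite word ends with a repetition of exponent at least $(3+\sqrt5)/2$, then the word is eventually periodic. We need this only for cubes.

**Van de Bult et al. [1]** (see also [3, §2]). Let $A^{(3)}=3,3,3,3,4,\ldots$ be the sequence in which each term is the maximum of 3 and the curling number of the preceding terms. Then $A^{(3)}$ is unbounded.

## 3. The two-sided solution

### 3.1. Run lengths

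A *code word* is a word over $\{1,2,3\}$. It encodes a word of 2s and 3s through the morphism
$$\mu(1)=23,\qquad\mu(2)=223,\qquad\mu(3)=2223.$$
In this section $b,c,d$ denote code letters, and $W$ denotes a possibly empty code word. Exponents denote repetition.

**Lemma 5.** Let $u$ be a code word, $0\le j\le3$ and $k\in\{2,3\}$. Then $\mu(u)2^j$ ends with a $k$th power if and only if either $j\ge k$, or $u$ ends with a word $cW(bW)^{k-1}$ satisfying $b-c\le j\le b$.

*Proof.* There is a $k$th power suffix without a 3 exactly when $j\ge k$. A root that contains a 3 has the form $Y=2^i3\,\mu(W)\,2^j$. Put $b=i+j$. Then
$$Y^k=2^i3\,\mu\big(W(bW)^{k-1}\big)\,2^j.$$
This is a suffix of $\mu(u)2^j$ exactly when $u$ ends with $cW(bW)^{k-1}$ for some $c\ge i$. The inequalities $0\le i\le c$ say that $b-c\le j\le b$. ∎

We make four definitions.

* A code word is *admissible* if it has no factor $cWbWbWd$ with $c+d>b$.
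* A code word is *closed* if it ends with a word $cWbW$ with $c\ge b$. In particular, a word ending with a square is closed.
* In a code word $udv$, the displayed letter $d$ is *forced* if $d=3$, or if $u$ ends with a word $cWbWbW$ with $c+d=b$.
* That letter is *good* if it is forced and $u$ is closed.

Admissibility passes to factors. A good letter stays good when the word is extended.

**Lemma 6.** If $ud$ is admissible and its last letter is good, then
$$\operatorname{cn}(\mu(u)2^j)=2\quad(0\le j<d),\qquad \operatorname{cn}(\mu(u)2^d)=3.$$
That is, the curling rule extends $\mu(u)$ to $\mu(ud)$.

*Proof.* Let $j<d$. The word $\mu(u)2^j$ ends with a square. This is clear for $j=2$, and for $j\le1$ it follows from Lemma 5 because $u$ is closed. A cube suffix would give a suffix $cWbWbW$ of $u$ with $b-c\le j<d$, contrary to admissibility.

Since $d$ is forced, Lemma 5 gives a cube suffix for $j=d$. The curling number increases by at most 1, so it is then exactly 3. ∎

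### 3.2. A substitution that preserves the rule

For $e\in\{1,2\}$ put $\bar e=3-e$. Define morphisms of code words by
$$\phi_e(a)=e\,3^{a-1}\,\bar e\,3\,3\quad(a=1,2,3),\qquad\theta=\phi_2\circ\phi_1.$$

| $a$ | $\phi_1(a)$ | $\phi_2(a)$ |
|---|---|---|
| 1 | 1233 | 2133 |
| 2 | 13233 | 23133 |
| 3 | 133233 | 233133 |

**Lemma 7.** If $v$ is admissible, then so is $\phi_e(v)$.

*Proof.* Call the letters 1 and 2 *marks*, and the words $\phi_e(a)$ *blocks*. In $\phi_e(v)$ the marks alternate between $e$ and $\bar e$, the blocks start exactly at the letters $e$, and 333 does not occur.

Suppose that $\phi_e(v)$ contains $cWbWbWd$ with $c+d>b$.

If $W$ contains no mark, then $b=3$ by alternation. Since 333 does not occur, $W$ is empty and $c,d$ are consecutive marks. This gives $c+d=3=b$, a contradiction.

So $W$ contains a mark. In each of the following cases we find a factor $\gamma V\beta V\beta V\delta$ of $v$, with letters $\beta,\gamma,\delta$ satisfying $\gamma+\delta>\beta$. This contradicts the admissibility of $v$.

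*Case 1: $b=e$.* Here $W=3^{\beta-1}\bar e33\,\phi_e(V)$. The first copy of $W$ begins inside a block $\phi_e(\gamma)$ with $\gamma\ge\beta$. The letter $d$ begins a block $\phi_e(\delta)$.

*Case 2: $b=\bar e$.* Here $W=33\,\phi_e(V)\,e3^{\beta-1}$. The first copy of $W$ begins inside a block $\phi_e(\gamma)$. The last copy ends inside a block $\phi_e(\delta)$ with $\delta\ge\beta$.

*Case 3: $b=3$, and the last mark of $W$ is $e$.* By alternation,
$$W=3^k\,\bar e33\,\phi_e(V)\,e3^i.$$
Put $\beta=k+i+2$. The first copy of $W$ begins inside a block $\phi_e(\gamma)$ with $\gamma\ge k+1$, and equality holds only if $c=e$. The last copy ends inside a block $\phi_e(\delta)$ with $\delta\ge i+1$, and equality holds only if $d=\bar e$. Since $c+d>3$, one of these inequalities is strict.

*Case 4: $b=3$, and the last mark of $W$ is $\bar e$.* The first mark of $W$ is then $e$. The blocks starting in each copy of $W$ form the image of the same nonempty word $V\beta$. These three images are consecutive. They are preceded by a block $\phi_e(\gamma)$, because $c$ lies to their left. So $v$ contains $\gamma(V\beta)^3$, and we take $\delta=\beta$. ∎

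**Lemma 8.** If $u$ is nonempty and the last letter of $ud$ is forced, then every letter of the final block of $\phi_e(ud)$ is forced.

*Proof.* Only the two marks need checking. The letter $e$ is preceded by $\bar e33$, so it is forced with $W$ empty. If $d=3$, the same argument applies to $\bar e$, which is preceded by $e33$.

If $d<3$, then $u$ ends with $cWbWbW$, where $c+d=b$. Put
$$W'=3^{c-1}\bar e33\,\phi_e(W)\,e3^{d-1}.$$
Since $(d-1)+1+(c-1)=b-1$, we have
$$\phi_e(cWbWbW)\,e3^{d-1}=e\,W'\,3\,W'\,3\,W'.$$
The next letter $\bar e$ is forced because $e+\bar e=3$. ∎

**Lemma 9.** A prefix of $\phi_2(v)$ of length at least 4 is closed unless it ends with 213.

*Proof.* If its last two letters are nonincreasing, it is closed with $W$ empty. Otherwise it ends with 23 or 13, since 12 does not occur. In the first case it ends with 3323. In the second it ends with 213, or with $c313$ for some letter $c$. The words 3323 and $c313$ are closed, with $W=3$. ∎

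The composition $\theta$ is chosen to deal with the exception in Lemma 9.

**Proposition 10.** If the last letter of $ud$ is good, then every letter of the suffix $\theta(d)$ of $\theta(ud)$ is good.

*Proof.* These letters are forced, by two applications of Lemma 8.

The only 1 in $\phi_1(d)$ is its first letter, so 213 occurs in $\theta(d)$ only as a prefix. Also, $\theta(u)$ ends with 33. By Lemma 9, it remains to show that $\theta(u)213$ is closed.

The word $u$ ends with $cWbW$, where $c\ge b$. Put
$$V=3^{b-1}233\,\phi_1(W).$$
Then $V1V$ is a proper suffix of $\phi_1(u)$. Every block of $\phi_2$ ends with 3, and $\phi_2(1)=2133$. Hence $\theta(u)213$ ends with
$$3\,\phi_2(V)\,2133\,\phi_2(V)\,213=\big(3\,\phi_2(V)\,213\big)^2.$$
So it is closed. ∎

### 3.3. Proof of Theorem 1

The word 323 is admissible, since forbidden factors have length at least 4. Its last letter is good. Put $w_k=\theta^k(323)$. By Lemma 7 and Proposition 10, $w_k$ is admissible and every letter of its suffix $\theta^k(3)$ is good.

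We have
$$E:=\theta(3)=2133\;233133\;233133\;23133\;233133\;233133.$$
Thus $E=213\,323\,F$ for a nonempty word $F$, and
$$w_{k+1}=\theta^{k+1}(32)\;\theta^k(213)\;w_k\;\theta^k(F).$$

Use the displayed copy of $w_k$ to nest these words. They grow in both directions, so their union is a bi-infinite code word $a$. Every finite factor of $a$ is admissible. Every letter of $a$ is good, because the displayed $w_k$ lies in the suffix $\theta^{k+1}(3)$ of $w_{k+1}$.

Let $z=\mu(a)$. By Lemma 6, each term of $z$ is the curling number of every sufficiently long factor immediately preceding it. This is the required identity. The definition of $\mu$ excludes 33.

Finally, the image under $\theta$ of each letter contains 323, so its image under $\theta^{k+1}$ contains $w_k$. Every $w_m$ with $m>k$ is a concatenation of such images. Hence $w_k$ occurs with bounded gaps in $a$, and every factor of $z$ occurs with bounded gaps. ∎

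## 4. Long tails: proof of Theorem 2

First, every letter of $E\,213$ after the first four is good. Indeed, $E\,213$ is a prefix of $\phi_2(1332331)$. All letters of 1332331 after the first are forced, so Lemma 8 applies. Lemma 9 gives closedness, because 213 occurs in $E\,213$ only at its two ends.

Define
$$p_0=213,\qquad p_{k+1}=\theta(p_k)\,213,\qquad q_k=\theta^k(E)\,p_k.$$

We claim that $q_k=p_k\,3\,r_k$, where $r_k$ ends with 3 and all letters of $r_k$ are good in $q_k$. We have just proved this for $k=0$. If it holds for $k$, then
$$q_{k+1}=\theta(q_k)\,213=\theta(p_k)\;E\;\theta(r_k)\;213.$$
The prefix $p_{k+1}3$ ends with the fourth letter of the displayed $E$, and the remaining letters of that $E$ are good. The letters of $\theta(r_k)$ are good by Proposition 10. The last three letters are good because $\theta(r_k)$ ends with $E$. This proves the claim.

The word $q_k$ is a prefix of $\theta^{k+1}(33)$, which occurs in $w_{k+2}$. So $q_k$ is an admissible factor of $a$. Put
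$$n_k=|\mu(p_k)|+4,\qquad t_k=|\mu(\theta^{k+1}(3))|-4.$$
By Lemma 6, the seed $\mu(p_k3)$, of length $n_k$, generates the remaining $t_k$ terms of $\mu(q_k)$.

We may lengthen this seed to the left by any number of terms of $z$. Each of the next $t_k$ curling numbers is at least its value for the short seed and at most its value in $z$, and those values are equal. Therefore
$$\Omega(n)\ge t_k\qquad\text{for all }n\ge n_k. \tag{1}$$

It remains to compute lengths. If a code word $v$ has letter sum $s$ and length $m$, then $|\mu(v)|=s+m$. Both $\phi_1$ and $\phi_2$ act by
$$(s,m)\longmapsto(3s+6m,\ s+3m).$$
So $\theta$ multiplies $N(v)=s+\sqrt6\,m$ by $(3+\sqrt6)^2=\lambda$, and it multiplies $s-\sqrt6\,m$ by $(3-\sqrt6)^2<1$. Hence there is a constant $\kappa>0$ such that, for each fixed $v$,
$$|\mu(\theta^k(v))|=\kappa N(v)\lambda^k+O(1).$$

Now $p_k=\theta^k(213)\cdots\theta(213)\,213$ and $N(213)=\sqrt6\,N(3)$. Thus
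$$t_k\sim\kappa N(3)\lambda^{k+1},\qquad n_k\sim\frac{\sqrt6}{\lambda-1}\,\kappa N(3)\lambda^{k+1}.$$
Taking $n=n_k$ in (1) gives the bound on the upper limit. Taking $n_k\le n<n_{k+1}$ gives the bound on the lower limit.

For the explicit bound, the pairs $(s,m)$ of 213 and $E$ evolve under $\phi_1$ and then $\phi_2$ as
$$(6,3)\to(36,15)\to(198,81),\qquad(81,33)\to(441,180)\to(2403,981).$$
So $n_1=279+9+4=292$ and $t_1=3384-4=3380$. ∎

The word $\mu(q_0)$ has length 123. It is the extension of the record seed 22323222322 in [2], for which $\Omega(11)=112$. That computational record is therefore the first member of an infinite self-similar family.

## 5. A termination bound

We prove the first assertion of Theorem 3. The idea is that each 3 uses up an earlier 3, namely the one just before the cube that produces it. A finite seed therefore supports only boundedly many nested cubes.

For $n=1$ the first appended term is 1, so let $n\ge2$. Suppose that $x_n,\ldots,x_M$ are all at least 2, and that no two consecutive ones exceed 2. Since curling numbers increase by at most 1, we have $x_i\in\{2,3\}$ for $n<i\le M$.

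Put $I_0=[3n,M]$ and $D=3n+1$. For each $i\in I_0$ with $x_i=3$, choose a cube ending at $i$. Let $C(i)=[s(i),i)$ be the interval it occupies. Its root is primitive, since $x_i=3$, and ends with $x_{i-1}=2$.

**Lemma 11.** Every position lies in at most $D$ of the intervals $C(i)$.

*Proof.* Put $\pi(i)=s(i)-1$.

If $\pi(i)\in I_0$, then $x_{\pi(i)}=3$. Otherwise this term would be 2, the last letter of the root. A cube would then end at $i-1$, contradicting $x_{i-1}=2$.

Next, $\pi$ is injective. Suppose that two chosen cubes $Y^3$ and $Z^3$ start at the same position $s$, with $p=|Y|<q=|Z|$. If $q\le2p$, Fine–Wilf applied to $Y^3$ shows that $Z$ is not primitive. So $q>2p$, and $Y^3$ is a prefix of $Z^2$.

Hence $Y^3$ also starts at $s+q$, where it is preceded by the last letter 2 of $Z$. Since $Y$ also ends with 2, a cube ends at $m=s+q+3p-1$, and $x_m=2$. But
$$m\ge s+q\ge(s+3q)/3\ge n,$$
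so $x_m\ge3$. This contradiction proves injectivity.

It follows that the positions of the 3s in $I_0$ split into chains $i_1<i_2<\cdots$, with $\pi(i_{j+1})=i_j$ and $-1\le\pi(i_1)<3n$. By injectivity there are at most $3n+1=D$ chains. The intervals $C(i)$ belonging to one chain are disjoint. ∎

For an interval $I\subseteq I_0$, call a 3 at position $i\in I$ *inner* if $C(i)\subseteq I$. At most $D$ of the 3s in $I$ are not inner, since each of their cubes contains the position just before $I$.

**Lemma 12.** Let $L\ge1$. If $|C(i)|\le L$ for every inner 3 of $I$, then $|I|<(L+1)^{2D}$.

*Proof.* Call a factor of length $L$ lying in $I_0$ a *window*. A window is determined by the relative positions of its non-inner 3s. Indeed, at any other position the term is 3 exactly when the preceding part of the window ends with a cube. So there are at most $K=(L+1)^D$ distinct windows.

Delete the non-inner 3s of $I$. This leaves at most $D+1$ intervals. Let $J$ be one of them. Whenever $[i-L,i]\subseteq J$, we have $x_i=3$ exactly when $x[i-L,i)$ ends with a cube. Thus, within $J$, each window determines the next.

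Suppose that $|J|\ge6K$. Two of the first $K+1$ windows in $J$ coincide. From the first of these to the end of $J$, the sequence is periodic with period at most $K$. A fourth power therefore ends at a position of $J$. This is impossible, since all terms in $J$ are at most 3.

Hence $|J|<6K$, and
$$|I|<6K(D+1)\le K^2,$$
because $6(D+1)\le2^D\le K$ for $D\ge7$. ∎

Put $L_k=2^{(2D)^k}-1$. By Lemma 12, every subinterval of $I_0$ longer than $L_{k+1}$ has an inner 3 whose cube is longer than $L_k$. That cube occupies a strictly smaller interval.

If $|I_0|>L_{D+1}$, repeating this step gives $D+1$ distinct nested intervals $C(i)$, contrary to Lemma 11. So $|I_0|<2^{(2D)^{D+1}}$, and
$$M-n+1<2n+2^{(6n+2)^{3n+2}}.$$
This proves the first assertion of Theorem 3. ∎

## 6. The structure of a counterexample

Throughout this section, $x$ is an orbit with a seed of length $n$, and $x_i\ge2$ for all $i\ge n$.

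An appended term that has not appeared before is followed by 1. So $x$ uses only the finitely many values in its seed. It is not eventually periodic, since its curling numbers would then be unbounded.

**Lemma 13.**

1. A fourth power ending at a position $i\ge2n$ contains no 2.
2. From some point on, every maximal run of terms greater than 2 is a prefix of $A^{(3)}$. There is an $H$ such that, from some point on, any $H$ consecutive terms include a 2.

*Proof.* (1) The positions in the last period of the fourth power are at least $3i/4\ge n$. A cube ends at each of them, so all their terms are at least 3.

(2) By the theorem of Mignosi, Restivo and Salemi, $x$ contains infinitely many 2s. Suppose that $s\ge2n$, that $x_{s-1}=2$, and that $x_s,\ldots,x_i\ge3$. By (1), every power of exponent at least 4 ending at $i$ lies within $x[s,i)$. Hence
$$x_i=\max\big(3,\operatorname{cn}(x[s,i))\big).$$
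The run is therefore a prefix of $A^{(3)}$. Since $A^{(3)}$ is unbounded and $x$ is bounded, these runs have bounded length. ∎

**End of the proof of Theorem 3.** Every sufficiently long prefix of $x$ is itself a seed for $x$. By Section 5, there are infinitely many pairs of consecutive terms greater than 2. By Lemma 13(2), they lie in infinitely many different runs, and all but finitely many of these runs begin with 33. ∎

**Lemma 14.** Only finitely many cubes start at any given position of $x$.

*Proof.* Suppose that infinitely many start at $s$. Their roots have unbounded length, and the alphabet is finite. So infinitely many of the roots have the same last $H$ letters. By Lemma 13(2), these letters include a 2.

Choose two such roots $Y$ and $Z$, with $|Z|\ge\max(3|Y|,n)$. They have a common suffix $2v$. The cube $Y^3$ is a prefix of $Z$, so it also starts at $s+|Z|$, where it is preceded by $2v$.

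The factor $2vY^3$ has period $|Y|$ and ends with $2v$. The first letter of this final $2v$ is therefore an appended 2 immediately preceded by a cube. This is a contradiction. ∎

### Proof of Theorem 4

Suppose that every prefix of the tail starting at $i$ also occurs elsewhere. The same is then true of every later tail. So we may assume that $i\ge2n$, and that any $H$ consecutive terms from position $i$ on include a 2.

For $j\ne i$, let $\ell(j)$ be the length of the longest common prefix of the tails starting at $i$ and $j$. It is finite because $x$ is not eventually periodic. By assumption it is unbounded.

Using Lemma 14, choose $L\ge H$ such that

* $\ell(j)<L$ for every $j<i$;
* every cube starting at or before $i$ ends before $i+L$.

**Claim.** If $\ell=\ell(j)\ge L$, then $x_{i+\ell}=2$, and some cube with a primitive root occupies an interval $[s,j+\ell)$ with $i<s<j$.

*Proof of the claim.* We have $j>i$. Let $w=x[i,i+\ell)=x[j,j+\ell)$. This word contains a 2. By Lemma 13(1), any power of exponent at least 3 that contains one of these two occurrences is a cube with a primitive root.

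By the choice of $L$, no such power ends at $i+\ell$ and starts at or before $i$. Hence
$$x_{i+\ell}=\max(2,\operatorname{cn}(w))\le x_{j+\ell}.$$
The two terms differ, so the inequality is strict. The power that produces $x_{j+\ell}$ thus has exponent at least 3 and starts before $j$. It is a cube with a primitive root, so $x_{j+\ell}=3$ and $x_{i+\ell}=2$. It starts after $i$ by the choice of $L$. This proves the claim.

Now let $j\ne i$ be the least position with $\ell:=\ell(j)\ge3L$. Let $x[s,j+\ell)=Y^3$ be the cube given by the claim, and put $p=|Y|$. Since $s<j$, we have $3p>\ell$, so $p>L$.

If $\ell\le2p$, then $j-p\ge s>i$ and $\ell(j-p)\ge\ell$. This contradicts the choice of $j$. Hence $\ell>2p$.

The word $x[i,i+\ell)$ is a suffix of $Y^3$, so it has period $p$. Therefore
$$\ell':=\ell(i+p)\ge\ell-p>L.$$
The factor $x[i,i+p+\ell')$ has period $p$ and is a factor of $YYY\cdots$. Its length is less than $3p$, since no cube of length $3p$ starts at $i$.

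Apply the claim at the position $i+p$. It shows that $x[i,i+p+\ell')$ ends with a cube $Z^3$, and that $x_{i+\ell'}=2$. This last term is the letter that would continue the period $p$. Hence $Z^3\,2$ is a factor of $YYY\cdots$.

Put $q=|Z|$, so that $q<p$. If $3q\ge p+q$, Fine–Wilf applied to $Z^3$ contradicts the primitivity of $Y$. So
$$|Z^3\,2|=3q+1\le p+q<2p.$$
Every factor of $YYY\cdots$ of this length occurs in $Y^3$. Thus $x[s,j+\ell)$ contains a cube followed by a 2. This is impossible, because $s>n$. ∎

## 7. What remains open

The curling number conjecture remains open, even for seeds of 2s and 3s. By Theorems 3 and 4, a counterexample must contain 33 infinitely often and must keep producing factors that never recur.

The argument of Section 5 does not cover orbits containing 33. The second 3 of such a pair comes from a cube whose root ends in 3. That cube can be preceded by a 2, as in $2(223)^3\,3$, so it need not use up an earlier 3.
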